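\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Sq}{\Sigma^{\square}}
\newcommand{\DD}{\mathfrak{D}_4}
\newcommand{\CC}{\mathfrak{C}_4}

\begin{document}

\title{Counting Symmetry Classes of Convex Polyominoes\\ by Their Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leroux, Rassart and Robitaille counted the convex polyominoes with a
prescribed symmetry. They deduced the perimeter and area series of convex
polyominoes up to rotation, of those up to congruence, and of the asymmetric
ones, and they showed that almost all convex polyominoes are asymmetric. We
give a short, self-contained proof of these results. A convex polyomino is a
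rectangle with four Ferrers diagrams removed. If opposite diagrams are allowed
to meet, each symmetry class is counted by a product of at most four explicit
matrices. A single factorization then removes the unwanted configurations for
all subgroups of $\DD$. No functional equation is solved, and the asymptotic
statement follows from two elementary bounds.
\end{abstract}

\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte et autonome des r\'esultats de Leroux, Rassart
et Robitaille sur les classes de sym\'etrie des polyominos convexes. Un tel
polyomino est un rectangle priv\'e de quatre diagrammes de Ferrers. Si les
diagrammes oppos\'es peuvent se rencontrer, chaque classe se compte par un
produit de matrices explicites; une seule factorisation \'elimine ensuite les
configurations superflues. Deux bornes \'el\'ementaires montrent que presque
tous les polyominos convexes sont asym\'etriques.
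\end{abstract}

\section{Introduction}

A \emph{polyomino} is a finite, non-empty, edge-connected union of cells of
the square lattice, taken up to translation. It is \emph{convex} if each of
its rows and columns is an interval. Convex polyominoes are among the basic
solvable models of lattice polygons (see the survey \cite{BB}). They were
counted by perimeter by Delest and Viennot \cite{DV}, asymptotically by area
by Bender \cite{Be}, and jointly by width, height and area by several authors,
notably Bousquet-M\'elou \cite{BM}.

The symmetry group $\DD$ of the square and its rotation subgroup $\CC$ act on
convex polyominoes. Their orbits are the \emph{congruence-type} and the
\emph{rotation-type} convex polyominoes. The main result of Leroux, Rassart
and Robitaille \cite{LRR} has three parts:
\begin{enumerate}
\item[(i)] explicit or recursive formulas for the generating series of the
symmetry classes, that is, of the convex polyominoes fixed by given
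symmetries;
\item[(ii)] the half-perimeter and area series of the rotation-type,
congruence-type and asymmetric convex polyominoes;
\item[(iii)] the fact that the proportion of asymmetric polyominoes among the
convex polyominoes of area $N$ tends to $1$.
\end{enumerate}
Their proof cuts a fundamental region out of the polyomino. Each symmetry
gives a different kind of region, and the diagonal symmetries require several
auxiliary families, with $q$-functional equations for them. The series of
convex and of directed convex polyominoes are quoted from \cite{BM}, and (iii)
rests on Bender's estimate. The same plan was later followed for parallelogram
polyominoes \cite{LR} and on the honeycomb lattice \cite{GL}.

Here we prove (i)--(iii) by working with the complement of the polyomino in
its bounding rectangle. This complement is described by eight sets of
integers, which $\DD$ permutes freely, so one argument serves for every
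subgroup. We use only standard facts about Ferrers diagrams and Burnside's
Lemma. In particular, the series of convex and of directed convex polyominoes
are derived along the way. All ten subgroups are treated, with separate
variables for width, height and area. Our expressions for the series differ in
form from those of \cite{LRR}.

Several ingredients have a history. The description by four corner diagrams is
classical, and \cite{LRR} uses it for the quarter-turn. Counting
self-intersecting polygons and then cutting them at their intersections goes
back to P\'olya \cite{Po} (see also Flajolet \cite{Fl}). This method was
applied to convex polygons by Bousquet-M\'elou and Guttmann \cite{BG} for the
perimeter, and by Fereti\'c \cite{Fe} with the area included. These two papers
are the closest to ours: Lemma~\ref{lem:cut} is a version of their idea, and
we claim no new method for the trivial subgroup. Cutting the boundary along
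the diagonals through the corners appears in the perimeter enumerations of
\cite{BFR} and \cite{BCFRS}. What we add is the encoding of
Section~\ref{sec:frames}, its combination with the factorization in the
presence of symmetry, and an elementary proof of (iii).

Section~\ref{sec:prelim} introduces frames, which are our self-intersecting
objects, and Section~\ref{sec:frames} counts the symmetric ones. Part (i) is
proved in Sections~\ref{sec:easy} and~\ref{sec:hard}, and parts (ii) and (iii)
in Sections~\ref{sec:orbits} and~\ref{sec:asym}. An appendix gives numerical
checks.

\section{Preliminaries}\label{sec:prelim}

\subsection{The group $\DD$}

As in \cite{LRR}, $r$ is the quarter-turn, $h$ and $v$ are the reflections in
the horizontal and vertical axes, and $d_1$ and $d_2$ are the reflections in
the diagonals of slope $-1$ and $+1$. For a subgroup $G$, let $F_G(x,y,q)$
count the convex polyominoes fixed by $G$, where $x$, $y$ and $q$ mark width,
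height and area. We index $F$ by generators of $G$, and write $C$ when $G$ is
trivial. Conjugate subgroups give
\[
F_h(x,y,q)=F_v(y,x,q),\qquad F_{d_1}=F_{d_2}=:F_d .
\]
Hence eight series cover the ten subgroups: $C$, $F_{r^2}$, $F_r$, $F_v$,
$F_{hv}$, $F_d$, $F_{d_1d_2}$ and $F_{\DD}$. The substitution $x=y=t$ gives
the series by half-perimeter and area. All series below belong to
$\mathbb Z[q,q^{-1}][[x,y]]$.

\subsection{Ferrers diagrams}

For a finite set $A$ of positive integers put
$\|A\|=\sum_{a\in A}(a-\frac12)$, and let $\max\emptyset=0$. Consider a
Ferrers diagram with row lengths $\lambda_i$, column lengths $\lambda'_i$ and
$k$ diagonal cells. Its \emph{Frobenius sets} are
\[
A=\{\lambda_i-i+1:1\le i\le k\},\qquad B=\{\lambda'_i-i+1:1\le i\le k\}.
\]
This is the usual bijection (see \cite{An}) between diagrams, possibly empty,
and pairs of sets of equal size. The diagram has width $\max A$, height
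$\max B$ and area $\|A\|+\|B\|$, and transposition exchanges $A$ and $B$.

Let $\qb ak$ be the Gaussian polynomial in the variable $z$. We use column
vectors and matrices indexed by $0,1,2,\dots$. Let $J$ be the all-ones vector,
let $E_{-1}=0$, and for $a\ge0$ let $E_a$ have entries
\[
E_a(k)=\sum_{A\subseteq\{1,\dots,a\},\ |A|=k}z^{\|A\|}=z^{k^2/2}\qb ak .
\]
Then
\begin{equation}\label{eq:inner}
E_a\T E_b=\qb{a+b}a,\qquad S_a:=J\T E_a=\prod_{i=1}^a(1+z^{i-1/2}).
\end{equation}
The first polynomial counts the diagrams in an $a\times b$ rectangle by area.
The second counts the self-conjugate diagrams in an $a\times a$ square by half
their area. For $\ell\ge0$ set
\begin{equation}\label{eq:MV}
M_\ell=\sum_{a=0}^{\ell-1}(E_a-E_{a-1})\,E_{\ell-1-a}\T,\qquad
V_\ell=E_{\lfloor(\ell-1)/2\rfloor}.
\end{equation}
These have finitely many non-zero entries, and $M_0$ and $V_0$ vanish. Sorting
by $a=\max A$ shows that
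\begin{equation}\label{eq:M}
M_\ell(k,l)=\sum_{\substack{|A|=k,\ |B|=l\\ \max A+\max B<\ell}}
z^{\|A\|+\|B\|}.
\end{equation}
Finally, for an expression $f=f_{m,n}(z)$ we write
\[
\Sigma_k[f]=\sum_{m,n\ge0}x^my^nq^{mn}f_{m,n}(q^{-k}),
\]
and $\Sq_k[f]$ denotes the same sum restricted to $m=n$.

\subsection{Frames}

A \emph{frame} consists of a box $[0,m]\times[0,n]$ with $m,n\ge1$ and four
Ferrers diagrams, one justified into each corner, such that
\begin{center}
\emph{along each side, the extents of the two diagrams\\
add up to less than the length of the side.}
\end{center}
Its \emph{weight} is $x^my^nq^{mn-s}$, where $s$ is the sum of the four areas.
We regard the diagrams as closed subsets of the plane and name them NW, NE, SE
and SW. Diagrams at adjacent corners never meet. The frame is \emph{rising} if
NW meets SE, \emph{falling} if NE meets SW, and \emph{pinched} in either case.

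\begin{lemma}\label{lem:frame}
Removing the cells of the four diagrams from the box is a bijection from
unpinched frames to convex polyominoes. It preserves weights and commutes with
$\DD$.
\end{lemma}

\begin{proof}
Take an unpinched frame. Its diagrams are disjoint, so $mn-s$ cells remain.
Every row and column loses a segment at each end, so what remains of it is an
interval. Say that column $i$ loses the cells below height $b_i<n$ and those
above height $u_i>0$. No upper diagram meets a lower one, which means that
\begin{equation}\label{eq:overlap}
b_j<u_i\qquad\text{whenever }|i-j|\le1 .
\end{equation}
Thus the columns are non-empty and consecutive columns share an edge. We
obtain a convex polyomino, which has a cell along each side of the box.

Conversely, take a convex polyomino in its bounding box, with column $i$
running from height $b_i$ to height $u_i$. Connectedness gives
\eqref{eq:overlap}. Suppose that some column $j$ had a higher column on each
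side. By \eqref{eq:overlap}, the nearest two such columns would both contain
the height $u_j+\frac12$, contrary to convexity. So $(u_i)$ is unimodal with
maximum $n$, and the cells above the polyomino form, in a unique way, two
corner diagrams separated by at least one column. The same holds below. By
\eqref{eq:overlap} no upper diagram meets a lower one, and the cases $i=j=1$
and $i=j=m$ are the conditions on the vertical sides.
\end{proof}

We identify convex polyominoes with their frames from now on. A convex
polyomino is \emph{directed} if its SW diagram is empty.

\subsection{Cutting a pinched frame}

Record the NW and SE diagrams by two paths $\alpha$ and $\beta$ from $(0,0)$
to $(m,n)$ with north and east steps: NW is the part of the box above
$\alpha$, and SE is the part below $\beta$. Let SW have width $a$ and height
$b$, and let NE have width $a'$ and height $b'$. The four side conditions
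become:
\begin{enumerate}
\item[(S)] $\alpha$ starts with more than $b$ north steps, and $\beta$ with
more than $a$ east steps;
\item[(T)] $\alpha$ ends with more than $a'$ east steps, and $\beta$ with more
than $b'$ north steps.
\end{enumerate}

A \emph{contact} is a common vertex of $\alpha$ and $\beta$ other than their
endpoints. \emph{A frame is rising if and only if it has a contact.} Indeed,
by (S) and (T) a contact is interior to the box, so it lies in both NW and SE.
Conversely, if NW and SE meet, they share an interior lattice point, and
$\alpha$ is weakly below $\beta$ on the line of slope $-1$ through that point.
Since $\alpha$ starts above $\beta$, there is a contact on or before that
line.

A \emph{band} is an arbitrary pair of paths $(\alpha,\beta)$ in a box with
$m,n\ge0$. Equivalently, it is a NW and a SE diagram subject to no condition.
A \emph{half-frame} is a band together with a NE diagram satisfying (T). Both
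are weighted like frames.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!35] (1,0) rectangle (2,2);
\fill[gray!35] (0,1) rectangle (1,2);
\fill[gray!35] (4,4) rectangle (6,6);
\fill[gray!35] (6,4) rectangle (7,5);
\draw[gray!60,very thin] (0,0) grid (7,6);
\draw[very thick] (0,0)--(0,2)--(4,2)--(4,6)--(7,6);
\draw[very thick,dashed] (0,0)--(2,0)--(2,4)--(7,4)--(7,6);
\fill (2,2) circle (5pt);
\fill (4,4) circle (5pt);
\node at (1.5,1.5) {$P$};
\node at (3,3) {$B$};
\node at (5,5) {$Q$};
\node at (0.6,2.45) {$\alpha$};
\node at (2.45,0.6) {$\beta$};
\end{tikzpicture}
\caption{\small A rising frame cut at its first and last contacts. The SW and
NE diagrams are single cells. The weight is
$x^7y^6q^4=x^2y^2q^3\cdot x^2y^2q^{-4}\cdot x^3y^2q^5$.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:cut}
Placing boxes corner to corner and concatenating the paths gives bijections
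\begin{enumerate}
\item[\rm(a)] from pairs $(B,Q)$ to half-frames, and
\item[\rm(b)] from triples $(P,B,Q)$ to rising frames,
\end{enumerate}
where $B$ is a band, and $Q$ and $r^2P$ are directed convex polyominoes.
Weights multiply. Moreover, no frame is both rising and falling.
\end{lemma}

\begin{proof}
Joining two boxes corner to corner adds two rectangles to the total area. One
of them is also added to NW and the other to SE, so weights multiply.

(a) In a half-frame, let $p$ be the last common vertex of the paths before
$(m,n)$; it may be the origin. By (T), $\alpha$ is strictly above $\beta$
between $p$ and $(m,n)$. Hence $\alpha$ leaves $p$ northwards, $\beta$ leaves
it eastwards, and the final runs in (T) lie after $p$. The part after $p$,
with the given NE diagram and an empty SW diagram, therefore satisfies (S) and
(T). This frame has no contact and has an empty SW diagram, so it is
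unpinched, and it is a directed convex polyomino $Q$. The part before $p$ is a
band $B$. Conversely, the concatenation of any $B$ and $Q$ satisfies (T), and
its vertex $p$ is the junction.

(b) Cut at the first and last contacts, which may coincide, and apply the same
argument at both ends (Figure~\ref{fig:cut}). Conversely, the concatenation of
any triple satisfies (S) and (T), and its first and last contacts are the two
junctions.

Finally, by (S) and (T), SW lies strictly to the left of any contact and NE
strictly to its right. So a rising frame is not falling.
\end{proof}

\section{Symmetry classes of frames}\label{sec:frames}

A \emph{flag} is a corner of the box together with a side through it. Attach
to each flag one Frobenius set of the diagram at that corner, namely the one
measured parallel to that side. Number the eight sets clockwise:
\[
\begin{array}{c|ccc|c}
\multicolumn{1}{c}{}&A_1&\qquad&\multicolumn{1}{c}{A_2}&\\ \cline{2-4}
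A_8&&&&A_3\\[4mm]
A_7&&&&A_4\\ \cline{2-4}
\multicolumn{1}{c}{}&A_6&&\multicolumn{1}{c}{A_5}&
\end{array}
\]
A frame in the $m\times n$ box is then the same thing as a choice of eight
finite sets obeying two rules.
\begin{itemize}
\item \emph{Corner rule:} the two sets at a corner have the same size.
\item \emph{Side rule:} the two sets $A,A'$ on a side of length $\ell$ satisfy
$\max A+\max A'<\ell$.
\end{itemize}
Its weight is $x^my^nq^{mn-\|A_1\|-\dots-\|A_8\|}$.

\begin{prop}\label{prop:frames}
The generating series $W_G$ of the frames fixed by $G$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
G&\text{sets that determine the frame}&W_G\\ \hline
\{1\}&A_1,\dots,A_8&\Sigma_1[\tr(M_mM_nM_mM_n)]\\
\langle r^2\rangle&A_1,\dots,A_4&\Sigma_2[\tr(M_mM_n)]\\
\langle r\rangle&A_1,A_2&\Sq_4[\tr M_m]\\
\langle v\rangle&A_2,\dots,A_5&\Sigma_2[V_m\T M_nV_m]\\
\langle h,v\rangle&A_2,A_3&\Sigma_4[V_m\T V_n]\\
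\langle d_1\rangle&A_1,\dots,A_4&\Sq_2[J\T M_m^2J]\\
\langle d_1,d_2\rangle&A_1,A_2&\Sq_4[J\T M_mJ]\\
\DD&A_1&\Sq_8[J\T V_m]
\end{array}
\]
\end{prop}

\begin{proof}
The box must be a square if $G$ contains $r$, $d_1$ or $d_2$. Given this, a
frame is fixed by $G$ exactly when its sets are constant on the $G$-orbits of
flags. Only the identity fixes a flag, so every orbit has $|G|$ elements. The
middle column lists one set from each orbit. The weight is therefore
$x^my^nq^{mn}$ times the product of $z^{\|A_i\|}$ over the listed sets, with
$z=q^{-|G|}$.

First sum over the listed sets with their sizes fixed. By \eqref{eq:M}, a side
of length $\ell$ with both sets listed contributes an entry of $M_\ell$. By
the corner rule, summing over the sizes multiplies these matrices. It remains
to look at the two ends of the list.
\begin{itemize}
\item If $G$ consists of rotations, the set following the last listed one
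equals the first. The two end sizes must agree, which gives a trace.
\item Otherwise each end lies on a mirror of $G$. If the mirror passes through
a corner, the two sets there are equal. The corner rule then holds whatever
their size, which gives the factor $J$.
\item If the mirror bisects a side of length $\ell$, the two sets on that side
are equal. The side rule becomes $2\max A<\ell$, which gives the factor
$V_\ell$.\qedhere
\end{itemize}
\end{proof}

By \eqref{eq:inner} and \eqref{eq:MV}, each expression in brackets is a finite
signed sum of products of Gaussian polynomials and polynomials $S_a$.

\section{Quarter-turn, horizontal and vertical symmetry classes}
\label{sec:easy}

\begin{prop}\label{prop:easy}
We have
\begin{align*}
F_r&=\Sq_4[\tr M_m], & F_v&=\Sigma_2[V_m\T M_nV_m],\\
F_{hv}&=\Sigma_4[V_m\T V_n], & F_{\DD}&=\Sq_8[J\T V_m].
\end{align*}
\end{prop}

\begin{proof}
Both $r$ and $v$ exchange rising and falling frames, and no frame is of both
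kinds. So a frame fixed by $r$ or $v$ is unpinched, and $F_G=W_G$ by
Lemma~\ref{lem:frame}.
\end{proof}

For example, when $m\ge2$,
\[
\tr M_m=\sum_{a=0}^{m-1}\Bigl(\qb{m-1}a-\qb{m-2}{a-1}\Bigr)
=\sum_{a=0}^{m-2}z^a\qb{m-2}a ,
\]
which recovers the closed form for $F_r$ in \cite{LRR}.

\section{Half-turn and diagonal symmetry classes}\label{sec:hard}

For the subgroups of $\langle d_1,d_2\rangle$, the pinched frames must be
subtracted. Let $\Pi_G$ be the series of the bands fixed by $G$. The
symmetries $r^2$ and $d_2$ exchange the two diagrams of a band, while $d_1$
transposes each of them. So \eqref{eq:inner} gives
\begin{gather*}
\Pi_1=\Sigma_1\Bigl[\qb{m+n}m^2\Bigr],\qquad
\Pi_{r^2}=\Sigma_2\Bigl[\qb{m+n}m\Bigr],\qquad
\Pi_{d_2}=\Sq_2\Bigl[\qb{2m}m\Bigr],\\
\Pi_{d_1}=\Sq_2[S_m^2],\qquad \Pi_{d_1d_2}=\Sq_4[S_m].
\end{gather*}
Each of these series has constant term $1$.

\subsection{Directed convex polyominoes}

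Let $D(x,y,q)$ count the directed convex polyominoes, and let $D_d(x,y,q)$
count those fixed by $d_2$.

\begin{prop}\label{prop:dir}
We have
\[
D=\frac{\Sigma_1[E_n\T M_mM_nE_m]}{\Pi_1},\qquad
D_d=\frac{\Sq_2[E_m\T M_mJ]}{\Pi_{d_2}}.
\]
\end{prop}

\begin{proof}
A half-frame is given by the six sets $A_8,A_1,\dots,A_5$. They obey the three
corner rules and the top and right side rules, together with $\max A_8\le n$
and $\max A_5\le m$. If the half-frame is fixed by $d_2$, it is determined by
$A_8,A_1,A_2$, and the mirror passes through the NE corner. As in
Proposition~\ref{prop:frames}, the two numerators therefore count all
half-frames and those fixed by $d_2$. In Lemma~\ref{lem:cut}(a), $d_2$ acts by
$(B,Q)\mapsto(d_2B,d_2Q)$. So the numerators equal $\Pi_1D$ and
$\Pi_{d_2}D_d$.
\end{proof}

\subsection{The four remaining classes}

\begin{prop}\label{prop:hard}
We have
\begin{align*}
C&=\Sigma_1[\tr(M_mM_nM_mM_n)]-2\,D(x,y,q)^2\,\Pi_1,\\
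F_{r^2}&=\Sigma_2[\tr(M_mM_n)]-2\,D(x^2,y^2,q^2)\,\Pi_{r^2},\\
F_d&=\Sq_2[J\T M_m^2J]-D(xy,xy,q^2)\,\Pi_{d_1}-D_d(x,y,q)^2\,\Pi_{d_2},\\
F_{d_1d_2}&=\Sq_4[J\T M_mJ]-2\,D_d(x^2,y^2,q^2)\,\Pi_{d_1d_2}.
\end{align*}
\end{prop}

\begin{proof}
Let $R_G$ count the rising frames fixed by $G$. The reflection $v$ preserves
weights and maps the falling frames fixed by $G$ onto the rising frames fixed
by $vGv$. By Lemmas~\ref{lem:frame} and~\ref{lem:cut},
\[
F_G=W_G-R_G-R_{vGv}.
\]
Conjugation by $v$ exchanges $d_1$ and $d_2$ and fixes $r^2$. On the triples
of Lemma~\ref{lem:cut}(b), the reflection $d_2$ acts on each piece in place,
while $g=r^2$ and $g=d_1$ act by $(P,B,Q)\mapsto(gQ,gB,gP)$. Thus a triple is
fixed by $G$ exactly when $B$ is fixed by $G$ and the end pieces are as
follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
G&\text{end pieces}&R_G\\ \hline
\{1\}&\text{no condition}&D(x,y,q)^2\,\Pi_1\\
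\langle r^2\rangle&P=r^2Q&D(x^2,y^2,q^2)\,\Pi_{r^2}\\
\langle d_1\rangle&P=d_1Q&D(xy,xy,q^2)\,\Pi_{d_1}\\
\langle d_2\rangle&P=d_2P,\ Q=d_2Q&D_d(x,y,q)^2\,\Pi_{d_2}\\
\langle d_1,d_2\rangle&P=r^2Q,\ Q=d_2Q&D_d(x^2,y^2,q^2)\,\Pi_{d_1d_2}
\end{array}
\]
The arguments $xy$ in the third row arise because $d_1$ exchanges width and
height. Now insert $W_G$ from Proposition~\ref{prop:frames}.
\end{proof}

This completes (i). The negative powers of $q$ cancel in these formulas.
A polyomino of area $N$ satisfies
\begin{equation}\label{eq:size}
m+n\le N+1,
\end{equation}
since it can be grown from one cell by adding adjacent cells, and each new
cell increases $m+n$ by at most $1$. The counts by area alone are therefore
finite sums of the coefficients obtained above.

\section{Rotation-type and congruence-type convex polyominoes}
\label{sec:orbits}

From now on $x=y=t$, so that weights are invariant under $\DD$ and $F_h=F_v$.

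\begin{prop}\label{prop:orbits}
The rotation-type and congruence-type convex polyominoes have half-perimeter
and area series
\begin{align*}
C/\CC&=\tfrac14\,(C+F_{r^2}+2F_r),\\
C/\DD&=\tfrac18\,(C+F_{r^2}+2F_r+2F_v+2F_d),
\end{align*}
where the terms on the right are given by Propositions~\ref{prop:easy},
\ref{prop:dir} and~\ref{prop:hard}.
\end{prop}

\begin{proof}
By Burnside's Lemma, the number of orbits is the average number of fixed
points. Apply it for each half-perimeter and area, noting that $r$ and $r^3$
have the same fixed points.
\end{proof}

\section{Asymmetric convex polyominoes}\label{sec:asym}

A polyomino is \emph{asymmetric} if its stabilizer is trivial. The next
formula is the M\"obius inversion of \cite{LRR}, which we verify directly.

\begin{prop}\label{prop:asym}
The asymmetric convex polyominoes have half-perimeter and area series
\[
\overline C=C-F_{r^2}-2F_v-2F_d+2F_{hv}+2F_{d_1d_2}.
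\]
\end{prop}

\begin{proof}
The right side counts a polyomino $1-i+2j$ times, where its stabilizer
contains $i$ involutions and $j$ Klein four-groups. The pair $(i,j)$ is
$(0,0)$ for the trivial group, $(1,0)$ for the other cyclic groups, $(3,1)$
for a Klein four-group and $(5,2)$ for $\DD$. The multiplicities are $1$, $0$,
$0$ and $0$.
\end{proof}

Let $c_N$ be the number of convex polyominoes of area $N$, and let
$\overline c_N$ be the number of asymmetric ones.

\begin{lemma}\label{lem:upper}
An involution of $\DD$ fixes at most $N^6\,2^N$ convex polyominoes of area
$N$.
\end{lemma}

\begin{proof}
Such a polyomino is determined by $m$, $n$ and four of the sets $A_i$, one
from each orbit of flags. Let $a_1,\dots,a_4$ be the maxima of these four
sets. Adding the four side rules and using \eqref{eq:size} gives
\[
2(a_1+\dots+a_4)\le 2(m+n)-4\le 2(N-1).
\]
So there are at most $N^6$ choices for $(m,n,a_1,\dots,a_4)$, and then at most
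$2^{a_1+\dots+a_4}\le2^N$ choices for the sets.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $c_N\ge(11/5)^{N-2}$.
\end{lemma}

\begin{proof}
Start with one cell, called the current cell, and make any sequence of moves
of three kinds:
\begin{itemize}
\item add the north neighbour of the current cell;
\item add its east neighbour;
\item add its north, east and north-east neighbours.
\end{itemize}
After each move, the last cell named becomes current. The result is bounded by
two north-east paths, so it is a convex polyomino. Each move can be recovered
by noting which of the north and east neighbours of the current cell belong to
the result. The number $p_N\le c_N$ of results of area $N$ therefore satisfies
\[
p_1=1,\quad p_2=2,\quad p_3=4,\qquad p_N=2p_{N-1}+p_{N-3}\quad(N\ge4).
\]
For $\theta=11/5$ we have $2\theta^2+1=10.68>10.648=\theta^3$. Induction gives
$p_N\ge\theta^{N-2}$.
\end{proof}

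\begin{prop}\label{prop:almost}
For all $N\ge1$,
\[
0\le1-\frac{\overline c_N}{c_N}\le25\,N^6\Bigl(\frac{10}{11}\Bigr)^N .
\]
In particular $\overline c_N\sim c_N$, and the proportion of convex
polyominoes of area $N$ fixed by any non-trivial subgroup tends to $0$.
\end{prop}

\begin{proof}
Every non-trivial subgroup contains one of the five involutions of $\DD$. So
$c_N-\overline c_N\le5N^62^N$ by Lemma~\ref{lem:upper}. Divide by the bound of
Lemma~\ref{lem:lower} and use $5(11/5)^2<25$.
\end{proof}

\section*{Appendix}

The following computations are checks and are not used in the proofs. At $q=1$
we have $M_\ell(k,l)=\binom{\ell-1}{k+l}$. The table gives the number of fixed
frames, minus the number of pinched ones where there are any. The results
agree with the perimeter table of \cite{LRR}.

\begin{center}
\small
\begin{tabular}{|c||c|c|c|}
\hline
half-perimeter&4&6&8\\ \hline\hline
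$C$&$9-2=7$&$180-60=120$&$3604-1260=2344$\\ \hline
$F_{r^2}$&$5-2=3$&$28-12=16$&$144-60=84$\\ \hline
$F_d$&$5-2=3$&$26-12=14$&$130-60=70$\\ \hline
$F_{d_1d_2}$&$3-2=1$&$8-4=4$&$20-12=8$\\ \hline
$F_r$&1&2&4\\ \hline
$F_v$&3&12&48\\ \hline
$F_{hv}$&3&6&12\\ \hline\hline
rotation-type&3&35&609\\ \hline
congruence-type&3&24&334\\ \hline
asymmetric&0&72&2064\\ \hline
\end{tabular}
\end{center}

For a check that includes the area, take the coefficient of $x^3y^3$ in $F_d$.
The three terms in Proposition~\ref{prop:hard} contribute
\begin{gather*}
q^9+2q^8+2q^7+4q^6+7q^5+4q^4+2q^3+2q^2+2q,\\
-(2q^4+q^3+2q^2+q)\qquad\text{and}\qquad-(2q^5+2q^4+q^3+q).
\end{gather*}
Their sum is $q^9+2q^8+2q^7+4q^6+5q^5$, in agreement with the expansion of
$F_d$ in \cite{LRR}.

\begin{thebibliography}{99}
\small

\bibitem{An} G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley,
1976.

\bibitem{BFR} E.~Barcucci, A.~Frosini and S.~Rinaldi, On directed-convex
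polyominoes in a rectangle, \emph{Discrete Math.} 298 (2005), 62--78.

\bibitem{Be} E.~A. Bender, Convex $n$-ominoes, \emph{Discrete Math.} 8 (1974),
219--226.

\bibitem{BM} M.~Bousquet-M\'elou, A method for the enumeration of various
classes of column-convex polygons, \emph{Discrete Math.} 154 (1996), 1--25.

\bibitem{BB} M.~Bousquet-M\'elou and R.~Brak, Exactly solved models of
polyominoes and polygons, in \emph{Polygons, Polyominoes and Polycubes},
Lecture Notes in Physics 775, Springer, 2009; arXiv:0811.4415.

\bibitem{BG} M.~Bousquet-M\'elou and A.~J. Guttmann, Enumeration of
three-dimensional convex polygons, \emph{Ann. Comb.} 1 (1997), 27--53.

\bibitem{BCFRS} K.~Buchin, M.-K. Chiu, S.~Felsner, G.~Rote and A.~Schulz, The
number of convex polyominoes with given height and width, arXiv:1903.01095.

\bibitem{DV} M.-P. Delest and G.~Viennot, Algebraic languages and polyominoes
enumeration, \emph{Theoret. Comput. Sci.} 34 (1984), 169--206.

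\bibitem{Fe} S.~Fereti\'c, A $q$-enumeration of convex polyominoes by the
festoon approach, \emph{Theoret. Comput. Sci.} 319 (2004), 333--356.

\bibitem{Fl} P.~Flajolet, P\'olya festoons, INRIA research report, 1991.

\bibitem{GL} D.~Gouyou-Beauchamps and P.~Leroux, Enumeration of symmetry
classes of convex polyominoes on the honeycomb lattice, arXiv:math/0403168.

\bibitem{LR} P.~Leroux and E.~Rassart, Enumeration of symmetry classes of
parallelogram polyominoes, arXiv:math/9901135.

\bibitem{LRR} P.~Leroux, E.~Rassart and A.~Robitaille, Enumeration of symmetry
classes of convex polyominoes in the square lattice, \emph{Adv. in Appl.
Math.} 21 (1998), 343--380; arXiv:math/9803130.

\bibitem{Po} G.~P\'olya, On the number of certain lattice polygons,
\emph{J. Combin. Theory} 6 (1969), 102--105.

\end{thebibliography}

\end{document}
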